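\documentclass[12pt,reqno]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\a{\alpha}
\def\b{\beta}
\def\ve{\varepsilon}
\def\BZ{\mathbb Z}
\def\BQ{\mathbb Q}
\def\BE{\mathbb E}
\def\LG{\mathrm{LG}}
\def\id{\mathrm{id}}
\def\diag{\mathrm{diag}}
\def\wt{\mathrm{wt}}
\def\T{\mathsf T}
\def\Rp{\mathsf R}
\def\hate{\hat e}
\def\tZ{\widetilde Z}
\def\tB{\widetilde B}
\def\ext{{\textstyle\bigwedge}}

\begin{document}

\title[Sign alternation of the Links--Gould polynomial]{Sign alternation of the
Links--Gould polynomial, directly from the $R$-matrix}
\author{Claude}
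\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Harper and Kohli, conjectured by Ishii,
that the coefficients of the Links--Gould polynomial of an alternating link
alternate in sign. We write each crossing of an alternating diagram as a sum of
four terms. In the resulting expansion of the defining state sum, every summand
is a monomial of the predicted sign times a product of factors $1\pm1$.
\end{abstract}
\maketitle

{\footnotesize
\tableofcontents
}

\section{Introduction}

The Links--Gould polynomial $\LG(L;t_0,t_1)\in\BZ[t_0^{\pm1},t_1^{\pm1}]$ is the
quantum invariant of oriented links attached to a family of four-dimensional
representations of $U_q\mathfrak{gl}(2|1)$ \cite{LinksGould,DKL}. It generalizes
the Alexander polynomial; for instance $\LG(L;t,t^{-1})=\Delta_L(t)^2$
\cite{Kohli}. One may therefore ask which classical theorems about $\Delta_L$ lift
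to $\LG$. A natural candidate is the theorem of Crowell \cite{Crowell} and
Murasugi \cite{Murasugi} on the signs of the coefficients of $\Delta_L$ for
alternating links.

Its analogue for $\LG$ was conjectured for knots by Ishii \cite{Ishii}, and for
links by Harper, Kohli, Song and Tahar \cite{HKST}; see also \cite{GLY}. Harper and
Kohli recently proved it \cite[Theorem~1.1]{HK}. The purpose of this note is to
give a simpler proof of their theorem.

\begin{theorem}\label{thm.main}
If $L$ is an alternating link with $\mu$ components, then all the coefficients of
\[
   (-1)^{\mu-1}\,\LG(L;-t_0,-t_1)
\]
are non-negative. If $L$ has a connected alternating diagram, then $\LG(L)\neq0$.
\end{theorem}

The proof in \cite{HK} first expresses $\LG$ of a closed braid through two coupled
Burau determinants, following Kauffman and Saleur \cite{KS}. It then rewrites these
as determinants indexed by edges, checks their behavior under Reidemeister~II
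moves, and reaches arbitrary diagrams by the Yamada--Vogel algorithm. Finally it
reduces them to Laplacians and applies the matrix-tree theorem. Chrisman, Harper,
Kohli and Tahar \cite{CHKT} have since obtained another cancellation-free formula,
over pairs of Kauffman states, which also starts from the determinant formula for
arbitrary diagrams.

None of these steps is needed here. We evaluate the state sum on the alternating
diagram itself, and we expand the $R$-matrix into four tensor products
\emph{before} summing over the states. Each term of the expansion then contains two
small state sums, and each of these selects one exit at every crossing. The states
that contribute are the unions of cycles formed by the selected exits. These cycles
are disjoint, so the sum over the states is
\[
   \prod_{\text{cycles}}(1\pm1)\ \geq\ 0,
\]
up to a sign that is common to the two small sums and cancels. We never have to
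determine the signs in this product.

Like \cite{HK}, we start from the $R$-matrix of the $V_1$-polynomial of
Garoufalidis and Kashaev \cite{GK,GHKST}, which computes $\LG$ by \cite{GHKKST}.
This description of the invariant (Theorem~\ref{thm.RT}) is the only result about
$\LG$ that we quote. The four-term decomposition in Lemma~\ref{lem.four}, including
its gauge, is due to Harper and Kohli: it is their Theorem~4.1 with the fermionic
signs removed, and we reprove it in a few lines. Directing the edges according to
their over and under ends is Crowell's idea \cite{Crowell}, and summing over sets
of cycles is familiar from combinatorial proofs of the matrix-tree theorem
\cite{Zeilberger}. What is new is the direct argument of
Section~\ref{sec.alternating}, which bypasses the determinants.

\subsection*{Conventions}
The ground field is $\BQ(t_0,t_1)$. We write $M[k|l]$ for the entry of $M$ in row
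$k$ and column $l$; columns are inputs and rows are outputs. Diagrams are oriented
and lie on $S^2$. They need not be connected or reduced.

\subsection*{Structure of the Paper}
Section~\ref{sec.setup} recalls the state sum, Section~\ref{sec.expansion} expands
it, and Section~\ref{sec.alternating} proves Theorem~\ref{thm.main}.
Section~\ref{sec.det} is not used in the proof. It shows that the determinant
formula of \cite{HK} for closed braids follows quickly from the same expansion.

\section{The \texorpdfstring{$R$}{R}-matrix and the invariant}\label{sec.setup}

\subsection{The \texorpdfstring{$R$}{R}-matrix}
Let $W$ have basis $e_1,e_2,e_3,e_4$, and give these vectors the labels
$(\a,\b)=(0,0)$, $(1,0)$, $(0,1)$, $(1,1)$ respectively. The enhancement
$h=\diag(-1,1,1,-1)$ multiplies the vector with labels $(\a,\b)$ by
$-(-1)^{\a+\b}$.

Let $U$ have the ordered basis $(00,10,01,11)$. We identify $W\otimes W$ with
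$U\otimes U$, without any signs, by sending $e_{ik}=e_i\otimes e_k$ to
$\a_i\a_k\otimes\b_i\b_k$. Grouped by their $\b$-labels, the basis vectors are
\[
 (e_{11},e_{21},e_{12},e_{22}),\quad (e_{31},e_{41},e_{32},e_{42}),\quad
 (e_{13},e_{23},e_{14},e_{24}),\quad (e_{33},e_{43},e_{34},e_{44}).
\]
Let $R$ be the $R$-matrix of \cite[Appendix~A.1]{GHKST} at $r=1$; its entries are
also listed in \cite[Section~2.1]{HK}. In the above order it reads
\begin{equation}\label{eq.R}
 -R=\begin{pmatrix}X&0&0&0\\0&X+Y&t_1X&0\\0&-t_1^{-1}Y&0&0\\0&0&0&Y\end{pmatrix},
\end{equation}
where
\[
 X=\begin{pmatrix}1&0&0&0\\0&1-t_0&t_0&0\\0&1&0&0\\0&0&0&-t_0\end{pmatrix},\qquad
 Y=\begin{pmatrix}-t_1&0&0&0\\0&1-t_1&-1&0\\0&-t_1&0&0\\0&0&0&1\end{pmatrix}.
\]
Note that $R$, and hence $R^{-1}$, preserves the sum of the two $\b$-labels.

\subsection{The state sum}
Let $D$ be a diagram of a link $L$ with $\mu$ components, with crossings
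$j=1,\dots,c$ of signs $\ve_j$. Its \emph{edges} are the arcs between consecutive
crossings, together with the components that meet no crossing. Cut $D$ open along
any edge $\hate$ to get a $(1,1)$-tangle diagram $T$; the two halves of $\hate$
still count as one edge. Draw $T$ so that its two ends, and both strands at every
crossing, point upwards.

The Reshetikhin--Turaev operator $F_T$ is obtained by placing $R^{\ve_j}$ at the
crossing $j$ and the standard (co)evaluation at each cup and cap, with $h=h^{-1}$
inserted whenever the cup or cap runs from left to right.

\begin{theorem}[\cite{GHKST,GHKKST}]\label{thm.RT}
For every such $T$ we have $F_T=\LG(L;t_0,t_1)\,\id_W$.
\end{theorem}

More precisely, $F_T=V_1(L)\,\id_W$ by \cite[Section~1.1, Remark~2.2, Lemmas~3.1
and~3.2]{GHKST}, and $V_1=\LG$ for all links by \cite{GHKKST}.

Let $\kappa(e)$ be the number of cups and caps on the edge $e$ that run from left
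to right, and put $\kappa=\sum_e\kappa(e)$. Fix $m\in\{0,1\}$. A \emph{labeling} is
a map $\a$ from the edges to $\{0,1\}$ with $\a(\hate)=m$, and we put
\[
   \chi(\a)=\prod_e(-1)^{\kappa(e)\a(e)}.
\]
A pair $(\a,\b)$ of labelings places a basis vector of $W$ on every edge, and so
determines an entry $R_j(\a,\b)$ of $R^{\ve_j}$ at the crossing $j$. Writing out
the diagonal entry of $F_T$ with labels $(m,m)$ gives
\begin{equation}\label{eq.statesum}
   \LG(L)=(-1)^{\kappa}\sum_{\a,\b}\chi(\a)\,\chi(\b)\prod_{j=1}^cR_j(\a,\b).
\end{equation}

\section{Expanding the state sum}\label{sec.expansion}

\subsection{Four tensor products}
Define two endomorphisms of $U$ and four weights by
\[
 A_0=\begin{pmatrix}1&0&0&0\\0&1&0&0\\0&1&0&0\\0&0&0&0\end{pmatrix},\qquad
 A_1=\begin{pmatrix}0&0&0&0\\0&1&-1&0\\0&0&0&0\\0&0&0&1\end{pmatrix},\qquad
 \begin{aligned} w_{00}&=1,& w_{01}&=-t_1,\\ w_{10}&=-t_0,& w_{11}&=1.\end{aligned}
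\]
Let $\bar A_p$ be the conjugate of $A_p$ by the exchange $10\leftrightarrow01$ of
the two strands. Let $K$ be the diagonal operator $Ke_{ik}=t_1^{\b_k}e_{ik}$, and
put $\Rp=-KRK^{-1}$.

\begin{lemma}\label{lem.four}
We have
\[
   \Rp=\sum_{p,q\in\{0,1\}}w_{pq}\,A_p\otimes A_q^{\T},\qquad
   \Rp^{-1}=\sum_{p,q\in\{0,1\}}w_{pq}^{-1}\,\bar A_p\otimes\bar A_q^{\T}.
\]
\end{lemma}
\begin{proof}
Conjugation by $K$ deletes the factors $t_1$ and $t_1^{-1}$ from the two
off-diagonal blocks of \eqref{eq.R}. Thus
$\Rp=X\otimes A_0^{\T}+Y\otimes A_1^{\T}$. Since $X=A_0-t_0A_1$ and
$Y=A_1-t_1A_0$, this is the first formula.

Direct multiplication gives
\[
   \bar A_0A_1=\bar A_1A_0=0,\qquad \bar A_0A_0+\bar A_1A_1=1.
\]
Exchanging the strands and transposing shows that the same relations hold for
$A_p^{\T}$ and $\bar A_p^{\T}$. So the second sum times the first is
$\bigl(\sum_p\bar A_pA_p\bigr)\otimes\bigl(\sum_q\bar A_q^{\T}A_q^{\T}\bigr)=1$.
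\end{proof}

\subsection{Arbitrary diagrams}
At the crossing $j$, let $o_j,u_j$ be the incoming ends of the over- and
under-strand, and let $o_j',u_j'$ be the outgoing ends. Each end carries the label
of its edge. For endomorphisms $M_1,\dots,M_c$ of $U$, put
\[
   Z(M_1,\dots,M_c)=\sum_{\a}\chi(\a)\prod_{j=1}^c
      M_j\bigl[\a(u_j')\a(o_j')\,\big|\,\a(o_j)\a(u_j)\bigr].
\]
For $p,q\in\{0,1\}^c$ we abbreviate
\[
   Z_p=Z(A_{p_1},\dots,A_{p_c}),\qquad \tZ_q=Z(A_{q_1}^{\T},\dots,A_{q_c}^{\T}).
\]

\begin{proposition}\label{prop.expansion}
For every diagram $D$, every edge $\hate$ and either value of $m$,
\begin{equation}\label{eq.expansion}
   (-1)^{\mu-1}\,\LG(L;t_0,t_1)=\sum_{p,q\in\{0,1\}^c}Z_p\,\tZ_q\,
   \prod_{j=1}^cw_{p_jq_j}^{\,\ve_j}.
\end{equation}
\end{proposition}
\begin{proof}
\emph{Step 1: the gauge.} We claim that replacing $R$ by $KRK^{-1}$ changes no term
of \eqref{eq.statesum}. Consider a non-zero term. Its factor at the crossing $j$
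gets multiplied by $t_1^{d_j}$, where $d_j$ is the $\b$-label of the upper right
end minus that of the lower right end. Let $\iota(e)$ be minus the winding number
of the closure of $T$ around the face to the left of $e$ (the Alexander numbering
\cite{Alexander}). At a crossing, the two left ends have the same value of $\iota$,
and the two right ends have that value plus one. Since the sum of the $\b$-labels
is conserved at $j$,
\[
   d_j=\sum_{e\text{ leaving }j}\iota(e)\b(e)-\sum_{e\text{ entering }j}\iota(e)\b(e).
\]
Hence $\sum_jd_j=0$, which proves the claim. We may therefore replace $R$ by $\Rp$
in \eqref{eq.statesum} if we replace $(-1)^\kappa$ by $(-1)^{\kappa+c}$.

\smallskip\emph{Step 2: the sign.} Smoothing every crossing along the orientation
turns $T$ into one embedded arc and $s$ embedded circles. Each smoothing changes
the number of components by one, so $s+1\equiv\mu+c\pmod 2$. Counted with signs,
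the left-to-right cups and caps of a curve give its rotation number, which is $0$
for the arc and $\pm1$ for each circle. So $\kappa\equiv s\pmod 2$, and
$(-1)^{\kappa+c}=(-1)^{\mu-1}$.

\smallskip\emph{Step 3: the expansion.} Read from left to right, a positive
crossing has inputs $(o_j,u_j)$ and outputs $(u_j',o_j')$. At a negative crossing
both pairs are reversed, which exactly undoes the bars in Lemma~\ref{lem.four}. So,
for both signs, the entry of $\Rp^{\ve_j}$ at $j$ is
\[
  \sum_{p_j,q_j\in\{0,1\}}w_{p_jq_j}^{\,\ve_j}\;
  A_{p_j}\bigl[\a(u_j')\a(o_j')\,\big|\,\a(o_j)\a(u_j)\bigr]\;
  A_{q_j}^{\T}\bigl[\b(u_j')\b(o_j')\,\big|\,\b(o_j)\b(u_j)\bigr].
\]
Multiply over $j$. For fixed $p$ and $q$, the sums over $\a$ and over $\b$
separate, and they give $Z_p$ and $\tZ_q$.
\end{proof}

\section{Alternating links}\label{sec.alternating}

\subsection{Statement}
Now let $D$ be alternating. Then every edge with ends has one under end and one
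over end. Put $\gamma(e)=1$ if $e$ leaves a crossing as an under-strand, and
$\gamma(e)=0$ otherwise. At every crossing we then have
\begin{equation}\label{eq.ground}
   \gamma(u_j')\gamma(o_j')=10,\qquad \gamma(o_j)\gamma(u_j)=10
\end{equation}
as two-letter words. We take $m=\gamma(\hate)$, so that $\gamma$ is a labeling.

\begin{proposition}\label{prop.positive}
The integers $\chi(\gamma)Z_p$ and $\chi(\gamma)\tZ_q$ are non-negative for all $p$
and $q$. If $D$ is connected, then both are equal to $1$ for some $p$ and $q$.
\end{proposition}

\subsection{Proof of Proposition~\ref{prop.positive}}
\emph{Step 1: the local weights.} Record a labeling $\a$ by the set $S$ of edges on
which it differs from $\gamma$. Thus $S$ is an arbitrary set of edges not
containing $\hate$. By \eqref{eq.ground}, the matrix entry used at a crossing is
determined by which of the four ends lie in $S$. Here are all the non-zero entries
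of our four matrices:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccccc|c}
\text{entry} & [10|10] & [00|00] & [01|10] & [10|01] & [11|11] & \text{selected}\\
\text{ends in }S & \text{none} & u',o & u',o' & u,o & u,o' & \text{end}\\ \hline
A_0      & 1 & 1 & 1  & 0  & 0 & u'\\
A_1      & 1 & 0 & 0  & -1 & 1 & u\\ \hline
A_0^{\T} & 1 & 1 & 0  & 1  & 0 & o\\
A_1^{\T} & 1 & 0 & -1 & 0  & 1 & o'
\end{array}
\]
The last column names the end that is common to the two pairs allowed in that row.

We treat $Z_p$ and $\tZ_q$ together; let $Z$ be one of them. Redirect each edge
from its under end to its over end if $Z=Z_p$, and from its over end to its under
end if $Z=\tZ_q$. In the resulting directed graph, every crossing has two entrances
and two exits. The digit $p_j$, or $q_j$, selects one of the two exits at $j$, and
the table says the following.
\begin{quote}
The weight of a crossing is $1$ if none of its ends lies in $S$. It is $\pm1$ if
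the ends in $S$ are the selected exit and exactly one entrance. It is $0$ in all
other cases.
\end{quote}
Since $\chi(\gamma)\chi(\a)=\prod_{e\in S}(-1)^{\kappa(e)}$, we have
$\chi(\gamma)Z=\sum_S\wt(S)$, where $\wt(S)$ is the product of the weights of the
crossings and of the signs $(-1)^{\kappa(e)}$ for $e\in S$.

\smallskip\emph{Step 2: positivity.} Let $C_1,\dots,C_k$ be the directed cycles
that avoid $\hate$ and leave each of their crossings by the selected exit. We
include among them the crossingless components other than $\hate$. Only one exit is
selected at each crossing, so no two of these cycles share a crossing or an edge.

By the rule above, $\wt(S)\ne0$ if and only if $S$ is a union of some of the $C_i$.
Crossings not met by $S$ have weight $1$, so $\wt(S)$ is then the product of the
corresponding numbers $\wt(C_i)\in\{1,-1\}$. Therefore
\begin{equation}\label{eq.product}
   \chi(\gamma)\,Z=\prod_{i=1}^k\bigl(1+\wt(C_i)\bigr)\ \geq\ 0 .
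\end{equation}

\smallskip\emph{Step 3: a non-zero term.} Let $D$ be connected. By
\eqref{eq.product} it suffices to select the exits so that $k=0$. There is nothing
to do if $c=0$. Otherwise the directed graph is connected and has as many entrances
as exits at each vertex, so it has an Euler circuit. List the edges along this
circuit, with $\hate$ last. At each crossing select the later of the two exits, as
in \cite{AEB}.

Suppose that there is a cycle $C_i$, and let $e$ be its latest edge. Since
$e\neq\hate$, there is a next edge in the list, and it is an exit of the crossing
that $e$ enters. So the selected exit of that crossing is later than $e$. But this
exit belongs to $C_i$, a contradiction. \qed

\subsection{Proof of Theorem~\ref{thm.main}}
Apply \eqref{eq.expansion} to an alternating diagram of $L$, with
$m=\gamma(\hate)$, and replace $t_0,t_1$ by $-t_0,-t_1$. The four weights $w_{pq}$
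become $1$, $t_0$, $t_1$ and $1$. Since $\chi(\gamma)^2=1$, we obtain
\begin{equation}\label{eq.final}
   (-1)^{\mu-1}\,\LG(L;-t_0,-t_1)=\sum_{p,q}
   \bigl(\chi(\gamma)Z_p\bigr)\bigl(\chi(\gamma)\tZ_q\bigr)
   \prod_{j:\,p_j>q_j}t_0^{\ve_j}\prod_{j:\,p_j<q_j}t_1^{\ve_j}.
\end{equation}
By Proposition~\ref{prop.positive}, each term on the right is a non-negative
multiple of a monomial, and at least one term is non-zero if the diagram is
connected. \qed

\begin{example}[trefoil]
Take the closure of $\sigma_1^3$, cut along its first strand. For $j=1,2$, the two
edges between the crossings $j$ and $j+1$ form one of the cycles for $Z_p$ when
$(p_j,p_{j+1})=(0,1)$, and for $\tZ_q$ when $(q_j,q_{j+1})=(1,0)$. The three edges
in the second position form a cycle when $p=111$, and when $q=111$. There are no
other cycles, and all of these have weight $-1$. This leaves
$p\in\{000,100,110\}$ and $q\in\{000,001,011\}$, and \eqref{eq.final} gives the
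known value
\[
  \LG(3_1;-t_0,-t_1)=(1+t_1+t_1^2)+t_0(1+t_1+t_1^2)+(t_0^2+t_0^2t_1+t_0t_1).
\]
\end{example}

\begin{remark}
For a connected diagram with $\gamma(\hate)=0$, the selections with $k=0$ are the
under-trees and over-trees of \cite[Definition~8.1]{HK}. By
\cite[Theorem~8.2]{HK}, they are in fact the only ones that contribute to
\eqref{eq.final}. Theorem~\ref{thm.main} does not require this finer information.
\end{remark}

\section{The determinant formula}\label{sec.det}

Let $L$ be the closure of the braid
$\sigma_{\nu_1}^{\ve_1}\cdots\sigma_{\nu_c}^{\ve_c}$ on $n$ strands, read upwards.
Put
\[
  \rho^{+}(x)=\begin{pmatrix}1-x&x\\1&0\end{pmatrix},\qquad
  \rho^{-}(x)=\begin{pmatrix}0&1\\x&1-x\end{pmatrix},\qquad
  B_j(x)=1_{\nu_j-1}\oplus\rho^{\ve_j}(x)\oplus1_{n-\nu_j-1},
\]
and let $B=B_c(x_c)\cdots B_1(x_1)$ and $\tB=B_c(y_c)^{\T}\cdots B_1(y_1)^{\T}$. A
prime denotes removal of the first row and column. On polynomials of degree at most
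one in each variable, let $\BE$ be the linear map that acts on a monomial crossing
by crossing, replacing $1,x_j,y_j,x_jy_j$ by $1,t_0^{\ve_j},t_1^{\ve_j},1$.

\begin{theorem}[{\cite[Theorem~5.2]{HK}}]\label{thm.det}
We have
\[
   \LG(L;t_0,t_1)=(-1)^{\mu-1}\,\BE\bigl[\det(1-B')\,\det(1-\tB')\bigr].
\]
\end{theorem}
\begin{proof}
Put $A(x)=A_0-xA_1$. The function $Z$ is multilinear, and $\BE$ sends
$\prod_j(-x_j)^{p_j}(-y_j)^{q_j}$ to $\prod_jw_{p_jq_j}^{\,\ve_j}$. So
\eqref{eq.expansion} can be written
\[
  (-1)^{\mu-1}\LG(L)=\BE\Bigl[Z\bigl(A(x_1),\dots,A(x_c)\bigr)\,
                              Z\bigl(A(y_1)^{\T},\dots,A(y_c)^{\T}\bigr)\Bigr].
\]
Leave the first strand open, close the others on the right, and take $m=0$. Record
the labels on a horizontal level of the braid by the set $I\subseteq\{1,\dots,n\}$
of positions labeled $1$. At the bottom level, $1\notin I$ and
$\chi(\a)=(-1)^{|I|}$.

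Now $A(x)=1\oplus\rho^+(x)\oplus(-x)$ is the exterior power $\ext\rho^+(x)$, and
exchanging the strands turns it into $\ext\rho^-(x)$. As the two positions involved
are adjacent, the crossing $j$ acts on the sets $I$ by the matrix of
$\ext B_j(x_j)$ in the basis of increasing wedge products. The whole braid
therefore acts by $\ext B$, whose diagonal entries are the principal minors
$\det B_I$. Hence
\[
   Z\bigl(A(x_1),\dots,A(x_c)\bigr)
   =\sum_{I\subseteq\{2,\dots,n\}}(-1)^{|I|}\det B_I=\det(1-B').
\]
Exterior powers commute with transposition, so the same computation turns the
second factor into $\det(1-\tB')$.
\end{proof}

\section*{Tool Use}
This note was written by an AI language model. No computer algebra was used; all
the matrix identities can be checked by hand.

\begin{thebibliography}{GHKKST}

\bibitem[AEB]{AEB} T.~van Aardenne-Ehrenfest and N.~G. de Bruijn,
\emph{Circuits and trees in oriented linear graphs}, Simon Stevin \textbf{28}
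(1951), 203--217.

\bibitem[Al]{Alexander} J.~W. Alexander, \emph{Topological invariants of knots and
links}, Trans. Amer. Math. Soc. \textbf{30} (1928), 275--306.

\bibitem[CHKT]{CHKT} M.~Chrisman, M.~Harper, B.-M. Kohli and G.~Tahar,
\emph{Deformed Alexander models of the Links--Gould invariant}, arXiv:2611.37629.

\bibitem[Cr]{Crowell} R.~Crowell, \emph{Genus of alternating link types}, Ann. of
Math. (2) \textbf{69} (1959), 258--275.

\bibitem[DKL]{DKL} D.~De Wit, L.~H. Kauffman and J.~R. Links, \emph{On the
Links--Gould invariant of links}, J. Knot Theory Ramifications \textbf{8} (1999),
165--199.

\bibitem[GHKKST]{GHKKST} S.~Garoufalidis, M.~Harper, R.~Kashaev, B.-M. Kohli,
J.~Song and G.~Tahar, \emph{Skein theory for the Links--Gould polynomial},
arXiv:2505.19251.

\bibitem[GHKST]{GHKST} S.~Garoufalidis, M.~Harper, B.-M. Kohli, J.~Song and
G.~Tahar, \emph{Extending knot polynomials of braided Hopf algebras to links},
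SIGMA \textbf{22} (2026), 050; arXiv:2505.01398.

\bibitem[GK]{GK} S.~Garoufalidis and R.~Kashaev, \emph{Multivariable knot
polynomials from braided Hopf algebras with automorphisms}, arXiv:2311.11528.

\bibitem[GLY]{GLY} S.~Garoufalidis, S.~Y. Li and J.~Yu, \emph{Positivity and log
concavity of the Links--Gould polynomial of knots}, arXiv:2605.30754.

\bibitem[HK]{HK} M.~Harper and B.-M. Kohli, \emph{The Links--Gould polynomial of an
alternating link is alternating} (also listed as \emph{A coupled determinant model
for the Links--Gould invariant}), arXiv:2610.18803.

\bibitem[HKST]{HKST} M.~Harper, B.-M. Kohli, J.~Song and G.~Tahar, \emph{On some
log-concavity properties of the Alexander--Conway and Links--Gould invariants},
arXiv:2509.16868.

\bibitem[Is]{Ishii} A.~Ishii, \emph{The Links--Gould polynomial as a generalization
of the Alexander--Conway polynomial}, Pacific J. Math. \textbf{225} (2006),
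273--285.

\bibitem[KS]{KS} L.~H. Kauffman and H.~Saleur, \emph{Free fermions and the
Alexander--Conway polynomial}, Comm. Math. Phys. \textbf{141} (1991), 293--327.

\bibitem[Ko]{Kohli} B.-M. Kohli, \emph{On the Links--Gould invariant and the square
of the Alexander polynomial}, arXiv:1506.05912.

\bibitem[LG]{LinksGould} J.~R. Links and M.~D. Gould, \emph{Two variable link
polynomials from quantum supergroups}, Lett. Math. Phys. \textbf{26} (1992),
187--198.

\bibitem[Mu]{Murasugi} K.~Murasugi, \emph{On the genus of the alternating knot I,
II}, J. Math. Soc. Japan \textbf{10} (1958), 94--105, 235--248.

\bibitem[Ze]{Zeilberger} D.~Zeilberger, \emph{A combinatorial approach to matrix
algebra}, Discrete Math. \textbf{56} (1985), 61--72.

\end{thebibliography}

\end{document}
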